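\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mmp}{\mathsf{p}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\mz}{\mathsf{z}}
\newcommand{\one}{\mathbf{1}}

\title{A leading order breakdown of the Haack-Yarom relation\\ in higher curvature gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the combination $-2\lambda_0+4\lambda_1-\lambda_2$ of second order transport coefficients of a holographic fluid is fixed by the first order bulk solution at the horizon. We evaluate it exactly for Lovelock gravity in every boundary dimension $d\ge4$, and to linear order for an arbitrary polynomial curvature correction. Unlike in the examples studied so far, it is generically nonzero already at linear order. This happens for the cube of the Weyl tensor in $d=4$, and for the Gauss-Bonnet term in $d\geq5$ or at finite charge density.
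\end{abstract}

\section{Introduction}

\subsection*{Second order conformal hydrodynamics}

The state of a neutral fluid in $d$ spacetime dimensions is described at long wavelengths by a temperature $T$ and a unit timelike velocity $u^\mu$. For a conformal fluid in the Landau frame, the stress tensor up to second order in derivatives is \cite{BRSSS}
\begin{equation}\label{const}
 T_{\mu\nu}=p\,(d\,u_\mu u_\nu+g_{\mu\nu})-\eta\,\sigma_{\mu\nu}+\sum_{i=0}^4\lambda_i\Sigma^{(i)}_{\mu\nu}\,.
\end{equation}
Here $p$ is the pressure, $\sigma_{\mu\nu}=2\nabla_{\langle\mu}u_{\nu\rangle}$, and
\begin{equation}
\begin{gathered}
 \Sigma^{(0)}_{\mu\nu}={}_{\langle}u^\alpha\nabla_\alpha\sigma_{\mu\nu\rangle}+\frac{\nabla_\alpha u^\alpha}{d-1}\sigma_{\mu\nu}\,,\qquad
 \Sigma^{(1)}_{\mu\nu}=\sigma_{\langle\mu\alpha}\sigma^\alpha{}_{\nu\rangle}\,,\qquad
 \Sigma^{(2)}_{\mu\nu}=\sigma_{\langle\mu\alpha}\omega^\alpha{}_{\nu\rangle}\,,\\
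 \Sigma^{(3)}_{\mu\nu}=\omega_{\langle\mu\alpha}\omega^\alpha{}_{\nu\rangle}\,,\qquad
 \Sigma^{(4)}_{\mu\nu}=R_{\langle\mu\nu\rangle}-(d-2)\,u^\alpha R_{\alpha\langle\mu\nu\rangle\beta}u^\beta\,.
\end{gathered}
\end{equation}
The vorticity $\omega_{\mu\nu}$ is the transverse part of $\frac12(\nabla_\mu u_\nu-\nabla_\nu u_\mu)$, and angular brackets select the transverse, symmetric, traceless part. We take $d\ge4$, so that the five tensors are independent.

Two universal properties are known for such fluids when the dual is a two-derivative theory of gravity. The shear viscosity and the entropy density satisfy $\eta/s=1/4\pi$ \cite{KSS}, and the combination
\begin{equation}\label{Hdef}
 \cH=-2\lambda_0+4\lambda_1-\lambda_2
\end{equation}
vanishes \cite{Erdmenger,HY}. The second property is the Haack-Yarom relation.\footnote{Our conventions are those of \cite{Shaverin}. In \cite{BRSSS,GS1,GS2,KP} our $\lambda_0$ and $\lambda_4$ are called $\eta\tau_\Pi$ and $\kappa$, while $\lambda_2$ and $\lambda_3$ have the opposite sign. The quantity $H$ of \cite{GS1,GS2,KP} is $-\cH$.}

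Higher curvature terms change $\eta/s$ at linear order in their couplings \cite{KatsPetrov,Brigante}. The relation $\cH=0$ has appeared to be more robust. In $d=4$ it survives at linear order for the Gauss-Bonnet term \cite{SY}, for all curvature squared terms, and for the quartic Weyl term of type IIB string theory \cite{GS1}. To our knowledge, the only holographic violation found so far is that of five-dimensional Gauss-Bonnet gravity \cite{GS1,Shaverin,GS2}, and it begins at second order in the coupling. Grozdanov and Starinets \cite{GS1} asked whether $\cH$ vanishes at linear order for every correction, as it would if $\cH$ had a definite sign. They proposed other dimensions and charged backgrounds as tests.

We compute $\cH$ for two infinite families of theories and find that the answer is negative. For Lovelock gravity, with the couplings $c_k$ and the constant $\psi_\infty$ defined in section~\ref{S:branes}, we obtain to all orders
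\begin{equation}\label{main1}
 \cH=\frac{d\,s}{4\pi^2T\,(d-2)(d-3)}\left[\frac{2(d-2)(2c_2+3d\,c_3)-8d^2c_2^3}{d-2-2d\,c_2}-\frac{d\,c_2}{\psi_\infty}\right].
\end{equation}
The result of \cite{GS1,Shaverin,GS2} is the case $d=4$. At small couplings the bracket is $(4-d)c_2+6d\,c_3$, so the Gauss-Bonnet term violates the relation at linear order in every dimension $d\ge5$.

For an arbitrary polynomial curvature correction we find $\cH$ at linear order in terms of five Taylor coefficients of the Lagrangian; see \eqref{main2}. For example, adding $\gamma\,C_{mn}{}^{pq}C_{pq}{}^{rs}C_{rs}{}^{mn}$ to $R+12$ in five bulk dimensions, with $C_{mnpq}$ the Weyl tensor, gives
\begin{equation}\label{cubic}
 \cH=-480\,\gamma\,\frac{s}{\pi^2T}+\cO(\gamma^2)\,.
\end{equation}
The Gauss-Bonnet term also gives a linear violation in $d=4$ once the black brane is charged; see \eqref{charged}.

We do not need to solve the second order bulk equations. Instead we write
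\begin{equation}\label{DB}
 \cH=\cD-\cB\,,\qquad \cD=4\lambda_1-(d-2)\lambda_4\,,\qquad \cB=2\lambda_0+\lambda_2-(d-2)\lambda_4\,,
\end{equation}
and show that $\cD$ and $\cB$ are boundary values of radially conserved quantities. Both combinations are known. They vanish for fluids described by a non-dissipative action \cite{BBR,HLR}, and this observation motivates our argument. Kleinert and Probst \cite{KP} showed that the analogue of $\cB$ vanishes along a class of two-derivative renormalization group flows. Radially conserved fluxes are a standard tool for first order transport \cite{IL,BCE}, and a Noether charge was used for the shear viscosity in \cite{Fan}. Here we extend that approach to coefficients that are nonlinear in the velocity gradients.

Section~\ref{S:branes} introduces the theories and their black branes. In section~\ref{S:flows} we set up the derivative expansion for a family of homogeneous flows and reduce $\cD$ and $\cB$ to horizon data. In section~\ref{S:eval} we evaluate them and compare with the known cases. The appendices contain the geometric and algebraic details.

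\section{Higher curvature AdS black branes}\label{S:branes}

We consider actions $\frac{1}{16\pi G}\int d^{d+1}x\sqrt{-g}\,L$, where $L$ is a parity even polynomial in the Riemann tensor. Indices $m,n,\ldots$ are bulk indices. The black branes have the form
\begin{equation}\label{brane}
 ds^2=-A(r)\,dv^2+2\,dv\,dr+\rho(r)^2\,dx^idx^i\,,\qquad A(r_h)=0\,,\qquad \lim_{r\to\infty}A/\rho^2=1\,.
\end{equation}
A prime on a function of $r$ denotes its derivative, and we define
\begin{equation}
 \kappa=\tfrac12A'(r_h)=2\pi T\,,\qquad \vartheta=\frac{\rho'}{\rho}\,,\qquad \eta_0=\frac{\rho(r_h)^{d-1}}{16\pi G}\,.
\end{equation}

The first family of theories is Lovelock gravity,
\begin{equation}\label{Lov}
 L=d(d-1)+R+\sum_{2\le k\le d/2}\alpha_kL_k\,,\qquad
 L_k=\frac1{2^k}\,\delta^{m_1n_1\cdots m_kn_k}_{p_1q_1\cdots p_kq_k}R^{p_1q_1}{}_{m_1n_1}\cdots R^{p_kq_k}{}_{m_kn_k}\,.
\end{equation}
The term $L_2$ is the Gauss-Bonnet term. Set $c_k=\alpha_k(d-2)!/(d-2k)!$, with $c_k=0$ for $2k>d$, and
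\begin{equation}
 \Upsilon(\psi)=1-\psi+c_2\psi^2-c_3\psi^3+\cdots\,.
\end{equation}
The black brane is given by \cite{Wheeler,Cai}
\begin{equation}\label{Lovbrane}
 A=r^2\psi(r)\,,\qquad \rho=\sqrt{\psi_\infty}\;r\,,\qquad \Upsilon(\psi(r))=(r_h/r)^d\,,
\end{equation}
where $\psi$ increases from $0$ at the horizon to the smallest positive root $\psi_\infty$ of $\Upsilon$. It has $\kappa=d\,r_h/2$ and $s=4\pi\eta_0$, so that
\begin{equation}\label{Ndef}
 \cN\equiv\frac{2\eta_0}{r_h}=\frac{d\,s}{8\pi^2T}\,.
\end{equation}
A traceless perturbation $\delta g_{ij}=\rho^2\phi_{ij}(v,r)$ of this solution obeys \cite{TS}
\begin{equation}\label{tensor}
 \nabla_m\left(Z\,\nabla^m\phi_{ij}\right)=0\,,\qquad Z=h+\frac{r\,h'}{d-2}\,,\qquad h(r)=-\frac{d\Upsilon}{d\psi}\bigg|_{\psi(r)}\,,
\end{equation}
where each component $\phi_{ij}$ is treated as a scalar. We assume $h>0$ and $Z>0$ for $r\geq r_h$, so that the background and the equation \eqref{tensor} are regular. The couplings are otherwise arbitrary.

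The second family is
\begin{equation}\label{LF}
 L=d(d-1)+R+\gamma\,F(C)\,,
\end{equation}
treated to linear order in $\gamma$. Here $F$ is any polynomial invariant of the Weyl tensor with no constant term. Every polynomial curvature correction can be brought to this form at linear order. Indeed, terms proportional to $R_{mn}+d\,g_{mn}$ are removed by a field redefinition, as in \cite{KatsPetrov,Brigante}, and a constant only changes the AdS radius. The unperturbed solution is \eqref{Lovbrane} with all $c_k=0$.

For any of these Lagrangians, let $P^{mnpq}=\partial L/\partial R_{mnpq}$, with the symmetries of the Riemann tensor. The variation of the action is \cite{IW}
\begin{equation}\label{Theta}
\begin{gathered}
 \delta(\sqrt{-g}\,L)=\sqrt{-g}\,\left(E^{mn}\delta g_{mn}+\nabla_m\Theta^m\right),\\
 \Theta^m=2P^{mnpq}\nabla_q\delta g_{np}-2(\nabla_qP^{mnpq})\,\delta g_{np}\,,
\end{gathered}
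\end{equation}
and $E^{mn}=0$ are the equations of motion.

In Einstein and Lovelock gravity there is a local boundary Lagrangian $\mathcal L_b$ on the surfaces of constant $r$. It consists of the Gibbons-Hawking-Myers term \cite{Myers} and the counterterms \cite{BK}. The usual prescription for the stress tensor can then be written as
\begin{equation}\label{dict}
 \frac12\sqrt{-g_{(0)}}\;T^{\mu\nu}\delta g_{(0)\mu\nu}=\frac1{16\pi G}\lim_{r\to\infty}\left(\sqrt{-g}\,\Theta^r+\delta\mathcal L_b\right),
\end{equation}
up to a total derivative along the boundary, where $g_{(0)}$ is the boundary metric. We explain in section~\ref{S:F} why this also applies to \eqref{LF}.

\section{The derivative expansion for homogeneous flows}\label{S:flows}

Transport coefficients can be read off from any convenient flow. We take the boundary metric $-(e^0)^2+e^ie^i$, $i=1,\ldots,d-1$, with
\begin{equation}\label{frame}
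 de^0=2b\,e^1\wedge e^2\,,\qquad de^i=M_{ij}\,e^0\wedge e^j\,,\qquad M=S+w\,\epsilon\,.
\end{equation}
All matrices have size $d-1$. We write $\Pi$ for the projector onto the $12$ plane and $\epsilon$ for the matrix whose only nonzero entries are $\epsilon_{12}=-\epsilon_{21}=1$. The matrix $S=\Pi S\Pi$ is symmetric and traceless, so $S\epsilon=-\epsilon S$ and $S^2\propto\Pi$. The parameters $S$, $w$ and $b$ are constant, and each counts as one derivative. The equations \eqref{frame} are integrable because $\tr M=0$. They describe a three-dimensional Lie group times $\mathbb R^{d-3}$.

The vector $u=e_0$ is geodesic and has no expansion, so at constant $T$ it solves the ideal fluid equations. By symmetry it is the Landau frame velocity. From appendix~\ref{A:curv}, its shear and vorticity are $\sigma=2S$ and $\omega=-b\epsilon$, and
\begin{equation}\label{Sigmas}
\begin{gathered}
 \Sigma^{(0)}=2(b-w)[\epsilon,S]\,,\quad \Sigma^{(1)}=4\langle S^2\rangle\,,\quad \Sigma^{(2)}=b\,[\epsilon,S]\,,\quad \Sigma^{(3)}=-b^2\langle\Pi\rangle\,,\\
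 \Sigma^{(4)}=-(d-3)(b-w)[\epsilon,S]-(d-2)\langle S^2\rangle+(d\,b^2-2bw)\langle\Pi\rangle\,.
\end{gathered}
\end{equation}

The construction is covariant under $O(2)\times O(d-3)$, with $b$ and $w$ odd under reflections of the plane. The second order part of any covariant symmetric traceless matrix therefore has the form
\begin{equation}\label{Y}
 Y=(t_1b+t_2w)[\epsilon,S]+t_3\langle S^2\rangle+(t_4b^2+t_5bw+t_6w^2)\langle\Pi\rangle\,.
\end{equation}
We define
\begin{equation}
 \cD[Y]=t_3\,,\qquad \cB[Y]=t_1+\tfrac12t_5\,.
\end{equation}
Inserting \eqref{Sigmas} into \eqref{const} shows that $\cD[T_{\langle ij\rangle}]$ and $\cB[T_{\langle ij\rangle}]$ are exactly the combinations \eqref{DB}.

The dual metric is constructed by the method of \cite{BHMR,BLMMS}, in the gauge $g_{rr}=0$, $g_{r\mu}=-u_\mu$. Its corrections split into scalars, vectors and tensors of $O(d-1)$. For our flows there are no vectors, by the symmetry $e^i\to-e^i$, and there is no first order scalar. Second order scalars, including the effect of viscous heating, enter the equations linearly at this order. They cannot affect a traceless tensor, and we omit them. We are left with
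\begin{equation}\label{bulk}
 ds^2=-A\,(e^0)^2+2\,e^0dr+\theta^I\theta^I\,,\qquad \theta^I=V_{Ij}(r)\,e^j\,,\qquad V=\rho\,\exp\big(\varphi(r)S+\chi(r)\big)\,,
\end{equation}
where $\chi$ is of the form \eqref{Y}. The functions $\varphi$ and $\chi$ are regular at $r_h$, vanish at infinity, and are such that $E_{\langle IJ\rangle}=0$ through second order.

\subsection{First order}

Only $S$ can enter the traceless equation at first order, so we may set $b=w=0$. Then $e^0=dv$ and $e^i=(e^{vS})_{ij}dx^j$, and \eqref{bulk} is a tensor perturbation of the black brane with $\phi_{ij}=2(v+\varphi)S_{ij}$. Equation \eqref{tensor} says that $\rho^{d-1}Z\,(1+A\varphi')$ is constant. Regularity at the horizon gives
\begin{equation}\label{phi}
 1+A\varphi'=\frac{(\rho^{d-1}Z)|_{r_h}}{\rho^{d-1}Z}\,,\qquad
 2\kappa\,\varphi'(r_h)=-\left[(d-1)\vartheta+\frac{Z'}{Z}\right]_{r_h}.
\end{equation}
In Einstein gravity $Z=1$.

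\subsection{Second order}

Consider the variation $e^i\to e^i+\Lambda_{ij}e^j$ in \eqref{bulk}, where $\Lambda$ is constant, symmetric and traceless, and commutes with $\Pi$. It preserves the volume form. In the frame $\theta^I$ it changes the metric by the traceless matrix
\begin{equation}\label{X}
 X=V\Lambda V^{-1}+(V\Lambda V^{-1})^T=2\Lambda+\cO(\partial^2)\,.
\end{equation}
We define a symmetric traceless matrix $J(r)$, commuting with $\Pi$, by
\begin{equation}
 \tr(\Lambda J)=\frac{\rho^{d-1}}{16\pi G}\,\Theta^r\,.
\end{equation}
The frame components of $\Theta^m$ depend only on $r$, its spatial components vanish, and $e_0$ is divergence free. Since $E_{\langle IJ\rangle}=0$, equation \eqref{Theta} becomes
\begin{equation}\label{flow}
 \tr(\Lambda J')=\frac{\rho^{d-1}}{16\pi G}\,\delta_\Lambda L+\cO(\partial^3)\,.
\end{equation}

The right-hand side has a restricted form. Let $I$ be any local scalar evaluated on \eqref{bulk}. It is a function of $S$, $w$, $b$ and of $A$, $V$ and their derivatives. The transformed one-forms again satisfy \eqref{frame}, with $M\to M+[\Lambda,M]$ and a rescaled $b$. We can therefore compute $\delta_\Lambda I$ by holding $A$ and $V$ fixed and varying the parameters:
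\begin{equation}
 \delta S=w\,[\Lambda,\epsilon]\,,\qquad \delta w=\tfrac12\tr\big(\Lambda[\epsilon,S]\big)\,,\qquad \delta b=-b\,\tr(\Lambda\Pi)\,.
\end{equation}
These variations are already of first order, so we need the partial derivatives of $I$ only to first order. After substituting the solution for $V$, $O(2)$ covariance gives
\begin{equation}
 \frac{\partial I}{\partial S}=k_1S\,,\qquad \frac{\partial I}{\partial b}=k_2b+k_3w\,,\qquad \frac{\partial I}{\partial w}=k_3b+k_4w\,,
\end{equation}
for some functions $k_i(r)$. The same function $k_3$ occurs twice because it is $\partial^2I/\partial b\,\partial w$ on the unperturbed black brane. It follows that $\delta_\Lambda I=\tr(\Lambda Y)$ with
\begin{equation}\label{exact}
 Y=\Big(\tfrac12k_3b+\big(k_1+\tfrac12k_4\big)w\Big)[\epsilon,S]-(k_2b^2+k_3bw)\langle\Pi\rangle\,,\qquad \cD[Y]=\cB[Y]=0\,.
\end{equation}

Applied to $L$ in \eqref{flow}, this shows that $\cD[J]$ and $\cB[J]$ are independent of $r$. Applied to $\mathcal L_b$ in \eqref{dict}, it shows that their values are those of the stress tensor. Thus
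\begin{equation}\label{cons}
 \cD=\cD[J(r_h)]\,,\qquad \cB=\cB[J(r_h)]\,.
\end{equation}
The same argument shows that the first order part of $J$ is $-2\eta S$ at every radius.

To evaluate $J(r_h)$ we use the null vectors $e_+=e_0+\frac12A\,\partial_r$ and $e_-=\partial_r$, and the notation
\begin{equation}
 (Q_{+\pm})_{IJ}=P_{+I\pm J}\,,\qquad (S\cdot P)_{IJ}=S_{LK}P_{LIJK}\,,\qquad \hat b=b/\rho^2\,.
\end{equation}
In appendix~\ref{A:flux} we show that $\chi$ does not contribute to $J(r_h)$, and that $J(r_h)$ has no $bw$ term. We may therefore set $\chi=0$ and $w=0$, and read off $\cD$ and $\cB$ as the coefficients of $\langle S^2\rangle$ and $b[\epsilon,S]$ in
\begin{equation}\label{hor}
\begin{aligned}
 J(r_h)&=4\eta_0\,\Big\langle\,\mathcal T+Q_{++}'+(d-1)\vartheta\,Q_{++}+S\cdot P\,\Big\rangle_{r_h}\,,\\
 \mathcal T&=-\hat b\,[\epsilon,Q_{++}]-2(\vartheta+\varphi'S)\,Q_{++}-2S\,\big(2Q_{+-}^T-Q_{+-}\big)\,.
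\end{aligned}
\end{equation}
When $\nabla_qP^{mnpq}=0$, as in Lovelock gravity, this simplifies to
\begin{equation}\label{horL}
 J(r_h)=2\eta_0\langle\mathcal T\rangle_{r_h}\,.
\end{equation}

The curvature components that enter are computed in appendix~\ref{A:curv}. For two matrices let
\begin{equation}
 (Y\wedge\tilde Y)_{IJKL}=Y_{IK}\tilde Y_{JL}+\tilde Y_{IK}Y_{JL}-Y_{IL}\tilde Y_{JK}-\tilde Y_{IL}Y_{JK}\,,
\end{equation}
and set $y=1+\frac12A\varphi'$ and $a_1=\frac12(A'y-Ay')-A\vartheta y$. The matrices $\ma_+=(R_{+I+J})$ and $\mmp=(R_{+I-J})$ and the spatial components are
\begin{equation}\label{curv}
\begin{aligned}
 \ma_+&=-\tfrac14A^2\big(\vartheta'+\vartheta^2-\hat b^2\Pi\big)+a_1S-y^2S^2-\tfrac12Ay\,\hat b\,[\epsilon,S]\,,\\
 \mmp&=-\tfrac12\big(A'\vartheta+A(\vartheta'+\vartheta^2)\big)-\big(\tfrac12A'-A\vartheta\big)\hat b\,\epsilon-\big(y'+(2y-1)\vartheta\big)S+\cO(\partial^2)\,,\\
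 R_{IJKL}&=-\Big(\tfrac12A\vartheta^2\,\one\wedge\one+(2y-1)\vartheta\,\one\wedge S\Big)_{IJKL}+\cO(\partial^2)\,.
\end{aligned}
\end{equation}

For the Einstein-Hilbert term $Q_{++}=0$ and $Q_{+-}=\frac12$. Its contribution to $J(r_h)$ is $-2\eta_0S$, whatever the functions $A$, $\rho$ and $\varphi$ are. This term never contributes to $\cD$ or $\cB$, which recovers the Haack-Yarom relation.

\section{Evaluating the horizon formula}\label{S:eval}

\subsection{Lovelock gravity}

Let $\alpha,\beta,\ldots$ label the directions $e_\pm$. The Kronecker delta in \eqref{Lov} can carry at most two upper and two lower indices of this type. Curvature components with an odd number of spatial indices vanish. Hence
\begin{equation}\label{PLov}
 P^{\alpha I}{}_{\beta J}=\delta^\alpha_\beta\,\mathcal P^I_J+\delta^{\alpha\alpha'}_{\beta\beta'}\,\mathcal K^{IK}_{JL}\,R^{\beta'L}{}_{\alpha'K}\,.
\end{equation}
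The contribution of $L_k$ to $\mathcal P$ is $k\alpha_k/2^k$ times a spatial Kronecker delta contracted with $k-1$ spatial curvatures. Its contribution to $\mathcal K$ is $4k(k-1)\alpha_k/2^k$ times a spatial Kronecker delta contracted with $k-2$ of them. Regarding $\mathcal K$ as a linear map on matrices, \eqref{PLov} reads
\begin{equation}
 Q_{++}=-\mathcal K(\ma_+)\,,\qquad Q_{+-}=\mathcal P+\mathcal K(\mmp^T)\,.
\end{equation}

At the horizon \eqref{curv} reduces to
\begin{equation}
 \ma_+=\kappa S-S^2\,,\qquad \mmp=-\kappa\vartheta-\kappa\hat b\,\epsilon-(\kappa\varphi'+\vartheta)S\,,\qquad R_{IJKL}=-\vartheta\,(\one\wedge S)_{IJKL}\,.
\end{equation}
We need $\mathcal P$ and $\mathcal K$ only to first order. The spatial curvature is itself of first order, so the terms with $k\geq4$ drop out. With the notation $\Delta(Y_1,\ldots,Y_j)^I_J=\delta^{IK_1\cdots K_j}_{JL_1\cdots L_j}(Y_1)^{L_1}{}_{K_1}\cdots(Y_j)^{L_j}{}_{K_j}$, we have
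\begin{equation}
 \mathcal P=\tfrac12-2\alpha_2\vartheta\,\Delta(\one,S)\,,\qquad \mathcal K(Y)=2\alpha_2\Delta(Y)-12\alpha_3(d-4)\vartheta\,\Delta(Y,S)\,.
\end{equation}
Now $\Delta(Y)=\tr Y-Y$, $\Delta(\one,S)=-(d-3)S$ and $\Delta(S,S)=2S^2-\tr S^2$. Dropping second order multiples of the identity, we find
\begin{equation}
\begin{aligned}
 Q_{++}&=2\alpha_2(\kappa S-S^2)+24\alpha_3(d-4)\kappa\vartheta\,S^2\,,\\
 Q_{+-}&=\tfrac12-2\alpha_2(d-2)\kappa\vartheta-2\alpha_2\kappa\hat b\,\epsilon\\
 &\quad+\Big(2\alpha_2\big((d-2)\vartheta+\kappa\varphi'\big)-12\alpha_3(d-3)(d-4)\kappa\vartheta^2\Big)S+\cO(\partial^2)\,.
\end{aligned}
\end{equation}
We insert these into \eqref{horL} and use $S\epsilon=-\frac12[\epsilon,S]$. With all functions evaluated at $r_h$,
\begin{equation}\label{DBgen}
\begin{aligned}
 \eta&=\eta_0\big(1-4\alpha_2(d-3)\kappa\vartheta\big)\,,\\
 \cD&=8\eta_0\Big(6\alpha_3(d-4)(d-5)\kappa\vartheta^2-\alpha_2\big((d-3)\vartheta+2\kappa\varphi'\big)\Big)\,,\\
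 \cB&=8\eta_0\,\alpha_2\,\kappa/\rho^2\,.
\end{aligned}
\end{equation}

It remains to find $\varphi'(r_h)$. Differentiating \eqref{Lovbrane} gives $r\partial_r\psi=d$ and $(r\partial_r)^2\psi=-d^2(1-2c_2)$ at the horizon. Since $h=1-2c_2\psi+3c_3\psi^2+\cdots$,
\begin{equation}
 Z(r_h)=\frac{d-2-2d\,c_2}{d-2}\,,\qquad r_hZ'(r_h)=\frac{4d\,c_2-4d^2c_2^2+6d^2c_3}{d-2}\,.
\end{equation}
Using \eqref{phi} and \eqref{Ndef} in \eqref{DBgen}, we arrive at
\begin{equation}\label{DBLov}
\begin{aligned}
 \cD&=\frac{4\cN}{(d-2)(d-3)}\left[3d\,c_3+c_2\Big(2+\frac{r_hZ'}{Z}\Big)\right]
 =\frac{4\cN}{(d-2)(d-3)}\,\frac{(d-2)(2c_2+3d\,c_3)-4d^2c_2^3}{d-2-2d\,c_2}\,,\\
 \cB&=\frac{2d\,\cN}{(d-2)(d-3)}\,\frac{c_2}{\psi_\infty}\,.
\end{aligned}
\end{equation}
Their difference is \eqref{main1}, our first main result. The couplings $c_k$ with $k\ge4$ enter only through $\psi_\infty$.

The first line of \eqref{DBgen} gives $4\pi\eta/s=1-2d\,c_2/(d-2)$, the known Lovelock value \cite{Brigante,Shu}. A theory with $c_2=0$ and $c_3\ne0$ thus has $\eta/s=1/4\pi$ exactly, while $\cH\neq0$.

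For $d=4$ write $\alpha_2=\theta$, so that $c_2=2\theta$ and $1/\psi_\infty=\frac12(1+\sqrt{1-8\theta})$. Then
\begin{equation}
 \cH=\frac{2s}{\pi^2T}\;\theta\left(1-\sqrt{1-8\theta}+16\theta\right),\qquad s=\frac{\pi^3T^3\psi_\infty^{3/2}}{4G}\,,
\end{equation}
which is the result of \cite{GS1,Shaverin}. The separate values of $\cD$ and $\cB$ also agree with the coefficients listed in \cite{GS2}.

\subsection{General curvature corrections}\label{S:F}

We turn to \eqref{LF} and set $r_h=1$. The Einstein-Hilbert term does not contribute to $\cD$ or $\cB$, even on the corrected metric. We therefore need only the part of $J(r_h)$ that comes from $\gamma F$, evaluated on the Einstein solution.

Suppose first that $F$ is at least cubic. In the frame of a static observer, the Weyl tensor of the Einstein solution is $\cO(r^{-d})$ at zeroth and first order in derivatives, and $\cO(r^{-2})$ at second order. Hence $\partial F/\partial R_{mnpq}=\cO(r^{-d-2})$ through second order, and its contribution to $J$ is $\cO(r^{-2})$. The stress tensor is then given by \eqref{dict} with the boundary terms of Einstein gravity, and \eqref{cons} holds. The only quadratic invariant is $C^2=C_{mnpq}C^{mnpq}$. It is equivalent to the Gauss-Bonnet term at linear order, and we will see that the formula below agrees with \eqref{DBLov} in that case. By linearity the formula then holds for every $F$.

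Let $\xi=r^{-d}$. We consider Weyl tensors with components
\begin{equation}\label{Weyl}
\begin{gathered}
 C_{+I-J}=\Big(-\tfrac{d-2}2\,\xi+\tfrac{d-3}2\,\mx+\mz\Big)_{IJ}\,,\qquad
 C_{IJKL}=\Big(\tfrac12\xi\,\one\wedge\one-\one\wedge\mx\Big)_{IJKL}\,,\\
 C^{+-}{}_{+-}=\tfrac12(d-1)(d-2)\,\xi\,,\qquad C_{+-IJ}=2\mz_{IJ}\,,\qquad C_{\pm I\pm J}=(\ma_\pm)_{IJ}\,,
\end{gathered}
\end{equation}
where $\mx$ and $\ma_\pm$ are symmetric and traceless and $\mz$ is antisymmetric. The black brane has $\mx=\mz=\ma_\pm=0$. Invariance under $O(d-1)$ and under boosts of $e_\pm$ fixes the form of the Taylor expansion:
\begin{equation}\label{Taylor}
\begin{aligned}
 F={}&F_0+8f_1\tr(\ma_+\ma_-)+2(d-1)(d-3)f_2\tr\mx^2+24f_3\tr\mz^2\\
 &+8f_4\tr(\mx\,\ma_+\ma_-)+8f_5\tr\big(\ma_-[\mz,\ma_+]\big)+\cdots\,.
\end{aligned}
\end{equation}
The $f_i$ are functions of $\xi$. The omitted terms are cubic in $\mx$ and $\mz$ alone, or of higher order. The normalization is such that $F=C^2$ has $f_1=f_2=f_3=1$ and $f_4=f_5=0$.

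In this subsection $P$ stands for $\partial F/\partial R$, which has the symmetries of a Weyl tensor. Each of the representations $\mx$, $\mz$, $\ma_\pm$ occurs once in such a tensor, and $P=2C$ when $F=C^2$. The first order parts of $P$ that we need are therefore
\begin{equation}\label{P1}
 Q^{(1)}_{+-}=(d-3)f_2\,\mx+2f_3\,\mz\,,\qquad P^{(1)}_{IJKL}=-2f_2\,(\one\wedge\mx)_{IJKL}\,.
\end{equation}
Moreover $4Q_{++}=\partial F/\partial\ma_-$, so through second order
\begin{equation}\label{P2}
 Q_{++}=2f_1\ma_++2f_4\langle\mx\,\ma_+\rangle+2f_5[\mz,\ma_+]\,.
\end{equation}
Second order changes of the boost invariant components do not affect \eqref{P2}, because $\ma_+$ vanishes on the black brane.

For the Einstein solution $A=r^2(1-\xi)$, and \eqref{phi} gives $y=\frac12(1+r\xi)$. Through first order $C_{mnpq}=R_{mnpq}+g_{mp}g_{nq}-g_{mq}g_{np}$. From \eqref{curv} we find that $C$ has the form \eqref{Weyl} with
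\begin{equation}
 \mx=\xi S\,,\qquad \mz=-\frac{d\,\xi}{2r}\,b\,\epsilon\,,\qquad a_1=\tfrac14\left(d\,r^{1-d}+(d-1)r^{2-d}+r^{2-2d}\right).
\end{equation}
At any order, $C_{+I+J}$ is the traceless part of $R_{+I+J}$. Up to terms of order $A^2$, equation \eqref{P2} becomes
\begin{equation}
\begin{gathered}
 Q_{++}=2f_1a_1S+q_D\langle S^2\rangle+q_B\,b\,[\epsilon,S]\,,\\
 q_D=2f_4\xi a_1-2f_1y^2\,,\qquad q_B=-\frac{f_1Ay}{r^2}-\frac{d\,f_5\xi a_1}{r}\,.
\end{gathered}
\end{equation}
At the horizon
\begin{equation}
 A'=d\,,\quad y=1\,,\quad y'=-\frac{d-1}2\,,\quad \varphi'=-\frac{d-1}d\,,\quad a_1=\frac d2\,,\quad a_1'=-\frac{d(d-1)}2\,.
\end{equation}
Writing $\dot f_i=\xi\,\partial_\xi f_i$, so that $f_i'=-d\dot f_i$ there, we get
\begin{equation}\label{qs}
\begin{aligned}
 2q_D'+2(d-3)q_D&=4d\dot f_1+8f_1-2d^2\dot f_4-2d(d+2)f_4\,,\\
 2q_B'+2(d-3)q_B&=-2d\,f_1+d^3\dot f_5+d^2(d+3)f_5\,.
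\end{aligned}
\end{equation}
These are the contributions of $2Q_{++}'+2(d-3)Q_{++}$ to $J(r_h)/2\eta_0\gamma$ in \eqref{hor}. The second order traceless parts of the remaining terms are
\begin{equation}\label{rest}
\begin{aligned}
 -2b\,[\epsilon,Q_{++}]-4\varphi'SQ_{++}&\;\to\;4(d-1)f_1\langle S^2\rangle-2d\,f_1\,b\,[\epsilon,S]\,,\\
 -4S\big(2Q_{+-}^T-Q_{+-}\big)&\;\to\;-4(d-3)f_2\langle S^2\rangle+6d\,f_3\,b\,[\epsilon,S]\,,\\
 2\,S\cdot P&\;\to\;-8f_2\langle S^2\rangle\,,
\end{aligned}
\end{equation}
where we used \eqref{P1} and $S\cdot(\one\wedge S)=2S^2-\tr S^2$. Adding \eqref{qs} and \eqref{rest} and restoring $r_h$, we find
\begin{equation}\label{main2}
\begin{aligned}
 \cD&=\gamma\,\cN\left[4d\dot f_1+4(d+1)f_1-4(d-1)f_2-2d^2\dot f_4-2d(d+2)f_4\right]_{\xi=1}+\cO(\gamma^2)\,,\\
 \cB&=\gamma\,\cN\left[-4d\,f_1+6d\,f_3+d^3\dot f_5+d^2(d+3)f_5\right]_{\xi=1}+\cO(\gamma^2)\,.
\end{aligned}
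\end{equation}
This is our second main result. A correction preserves the Haack-Yarom relation at linear order if and only if the two brackets are equal. If $F$ has degree $k$, then $\dot f_1=(k-2)f_1$ and $\dot f_{4,5}=(k-3)f_{4,5}$.

For $F=C^2$ we get $\cD=8\gamma\cN$ and $\cB=2d\gamma\cN$, in agreement with \eqref{DBLov} at $\alpha_2=\gamma$. For $C^3=C_{mn}{}^{pq}C_{pq}{}^{rs}C_{rs}{}^{mn}$, the coefficients \eqref{fC3} of appendix~\ref{A:f} give
\begin{equation}
\begin{gathered}
 \cD=-6(d^3+d^2-2d-8)\,\gamma\cN\,,\qquad \cB=3d(3d^2-d+4)\,\gamma\cN\,,\\
 \cH=-3(5d^3+d^2-16)\,\gamma\cN\,.
\end{gathered}
\end{equation}
This is nonzero for all $d\geq4$, and for $d=4$ it is \eqref{cubic}. Since it changes sign with $\gamma$, $\cH$ has no definite sign in this class of bulk theories.

The following table collects some examples in $d=4$. The invariant $W$ is the quartic term \eqref{Wdef} of type IIB string theory.
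\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|rrr}
 $F$ & $(f_1,f_2,f_3,f_4,f_5)$ at $\xi=1$ & $\cD/\gamma\cN$ & $\cB/\gamma\cN$ & $\cH/\gamma\cN$\\ \hline
 $C^2$ & $(1,1,1,0,0)$ & $8$ & $8$ & $0$\\
 $C^3$ & $(-6,2,6,3,3)$ & $-384$ & $576$ & $-960$\\
 $(C^2)^2$ & $(144,144,144,0,0)$ & $5760$ & $1152$ & $4608$\\
 $W$ & $(3,3,-5,-3,3)$ & $360$ & $360$ & $0$
\end{tabular}
\end{center}
The last row is a check to which every term of \eqref{main2} contributes. With $s=\frac12\pi^2N_c^2T^3$ it gives $\cD=\cB=90\gamma N_c^2T^2$. These are the values that follow from the $\mathcal N=4$ super Yang-Mills coefficients in equations (8)--(12) of \cite{GS1}. In both known cases of $\cH=0$ at linear order, therefore, two nonzero horizon quantities cancel, and the other rows show that they need not do so.

\subsection{Minimally coupled matter}

We can add scalars and abelian gauge fields with a parity even two-derivative action that does not involve the curvature. On our flows the scalars depend only on $r$, and the gauge fields have the form $a(r)e^0$ with $a(\infty)=0$. By symmetry, their only corrections through second order are second order scalars. The variation $\delta_\Lambda$ leaves these fields unchanged, and their Lagrangian adds nothing to $\Theta^m$. The additional terms in the constitutive relation involve the expansion, gradients of the temperature or chemical potentials, or an external field strength. They all vanish on our flows at this order. Hence \eqref{cons} and \eqref{DBgen} still hold, with $A$ and $\rho$ those of the new background.

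At linear order in $\alpha_2$ we may use $Z=1$ in \eqref{phi}. For the Gauss-Bonnet theory this gives
\begin{equation}\label{matter}
 \cH=8\eta_0\,\alpha_2\left[2\vartheta-\frac{\kappa}{\rho^2}\right]_{r_h}+\cO(\alpha_2^2)\,.
\end{equation}
As an example take $d=4$ and $L=R+12-\mathcal F_{mn}\mathcal F^{mn}+\alpha_2L_2$, with $\mathcal F$ a Maxwell field strength. The Reissner-Nordstr\"om brane at chemical potential $\mu$ has $\rho=r$ and $\kappa=2r_h-4\mu^2/3r_h$, so
\begin{equation}\label{charged}
 \cH=\frac{2\,\alpha_2\,\mu^2}{3\pi G}+\cO(\alpha_2^2)\,.
\end{equation}
In this theory the cancellation found in \cite{SY} thus requires zero charge density.

We note finally that conformal symmetry is not needed for \eqref{matter}. Without it, the two curvature terms in $\Sigma^{(4)}$ have independent coefficients. By \eqref{bdycurv} the Ricci term drops out of both $\cD[T]$ and $\cB[T]$, and the Riemann term contributes equally to them, so $\cH=\cD[T]-\cB[T]$ as before. Setting $\alpha_2=0$, we conclude that $\cH=0$ along any such two-derivative holographic flow that is renormalized by local counterterms. In \cite{KP} this was proved at leading order in a deformation of dimension three, and was observed numerically beyond that order.

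\appendix

\section{Connection and curvature}\label{A:curv}

Let $E_\alpha=(e_0,\partial_r)$, and let $E_I$ be dual to $\theta^I$. From \eqref{frame} and \eqref{bulk},
\begin{equation}
 [E_\alpha,E_J]=-(K_\alpha)_{IJ}E_I\,,\quad [E_I,E_J]=-2\hat b\,\epsilon_{IJ}E_0\,,\quad K_0=VMV^{-1}\,,\quad K_r=V'V^{-1}\,,
\end{equation}
through second order. The Koszul formula gives
\begin{equation}\label{conn}
\begin{gathered}
 \nabla_JE_\alpha=(N_\alpha)_{IJ}E_I\,,\qquad \nabla_\alpha E_J=(\Omega_\alpha)_{IJ}E_I\,,\qquad \nabla_IE_J=-(N^\alpha)_{JI}E_\alpha\,,\\
 N_\alpha=\tfrac12(K_\alpha+K_\alpha^T)-\hat b\,g_{0\alpha}\,\epsilon\,,\qquad \Omega_\alpha=N_\alpha-K_\alpha\,.
\end{gathered}
\end{equation}
The derivatives $\nabla_\alpha E_\beta$ are those of the metric $-A\,dv^2+2\,dv\,dr$. Its nonzero Christoffel symbols are $\Gamma^0_{00}=-\Gamma^r_{0r}=\frac12A'$ and $\Gamma^r_{00}=\frac12AA'$. Let $D_\alpha$ be the covariant derivative of this two-dimensional metric plus the commutator with $\Omega_\alpha$. Commuting the derivatives in \eqref{conn}, we obtain
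\begin{equation}\label{Riem}
\begin{aligned}
 R_{\beta I\alpha J}&=-\big(D_\alpha N_\beta+N_\beta N_\alpha\big)_{IJ}\,,\\
 R_{IJKL}&=-(N_\alpha)_{IK}(N^\alpha)_{JL}+(N_\alpha)_{IL}(N^\alpha)_{JK}+2\hat b\,(\Omega_0)_{IJ}\,\epsilon_{KL}\,.
\end{aligned}
\end{equation}

In the null frame $\nabla_+e_\pm=\pm\frac12A'e_\pm$ and $\nabla_-e_\pm=0$. Through second order
\begin{equation}\label{Npm}
\begin{aligned}
 N_+&=\tfrac12A\big(\vartheta+\hat b\,\epsilon+\chi'\big)+yS+\varphi\,w\,[S,\epsilon]\,, &\qquad \Omega_+&=\big(\tfrac12A\hat b-w\big)\epsilon\,,\\
 N_-&=\vartheta+\varphi'S-\hat b\,\epsilon+\chi'\,, &\qquad \Omega_-&=-\hat b\,\epsilon\,.
\end{aligned}
\end{equation}
The first line of \eqref{Riem} becomes
\begin{equation}\label{ap}
 \ma_+=-\tfrac12AN_+'+\tfrac12A'N_+-[\Omega_+,N_+]-N_+^2\,,\qquad \mmp=-N_+'-[\Omega_-,N_+]-N_+N_-\,.
\end{equation}
Setting $w=\chi=0$ in \eqref{Riem} and \eqref{ap}, and using $\hat b'=-2\vartheta\hat b$ and $S\epsilon=-\epsilon S$, gives \eqref{curv}.

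The boundary geometry follows from the same formulas with the single value $\alpha=0$, $g_{00}=-1$ and $V=1$. Then $\nabla_Ju_I=(N_0)_{IJ}=(S+b\epsilon)_{IJ}$ and $\Omega_0=(b-w)\epsilon$, so $u^\mu\nabla_\mu\sigma=2(b-w)[\epsilon,S]$. Equation \eqref{Riem} gives $R_{1212}=-\frac12\tr S^2+3b^2-2bw$ and
\begin{equation}\label{bdycurv}
 (R_{0I0J})=-(b-w)[\epsilon,S]-S^2+b^2\Pi\,,\qquad (R_{IJ})=(b-w)[\epsilon,S]+2b(b-w)\Pi\,.
\end{equation}
These expressions yield \eqref{Sigmas}.

\section{The flux at the horizon}\label{A:flux}

For a purely spatial variation $\delta g_{IJ}=X_{IJ}(r)$, the nonzero derivatives are
\begin{equation}
 \nabla_\alpha\delta g_{IJ}=(D_\alpha X)_{IJ}\,,\qquad \nabla_K\delta g_{I\alpha}=-(XN_\alpha)_{IK}\,.
\end{equation}
Write $(Q^{\beta\alpha})_{IJ}=P^{\beta I\alpha J}$ and $\tilde Q=2Q^T-Q$, where the transpose acts on $I$ and $J$. The cyclic identity gives $P^{\beta\alpha IJ}=(Q^{\beta\alpha})_{IJ}-(Q^{\beta\alpha})_{JI}$. Using \eqref{conn}, the two terms of $\Theta^r$ in \eqref{Theta} are
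\begin{equation}\label{twoterms}
\begin{aligned}
 2P^{rnpq}\nabla_q\delta g_{np}&=-2\tr\big(Q^{r\alpha}D_\alpha X\big)-2\tr\big(XN_\alpha\tilde Q^{r\alpha}\big)\,,\\
 -2(\nabla_qP^{rnpq})\,\delta g_{np}&=2\tr\Big(X\big(D_\alpha Q^{r\alpha}+(\tr N_\alpha)\,Q^{r\alpha}-N_\alpha\tilde Q^{r\alpha}+N^r\cdot P\big)\Big)\,.
\end{aligned}
\end{equation}
We may replace $X$ by $2\Lambda$. By \eqref{X} the difference is traceless and of second order, and it multiplies zeroth order matrices, which are multiples of the identity.

In the null frame $Q^{r0}=Q_{+-}+\frac12AQ_{--}$ and $Q^{rr}=Q_{++}+\frac12A(Q_{+-}+Q_{-+})+\frac14A^2Q_{--}$. At the horizon, the $A'$ term in $\partial_rQ^{rr}$ cancels against the Christoffel symbols in $D_\alpha Q^{r\alpha}$. Also $\tr N_+=0$ and $\tr N_-=(d-1)\vartheta$ there. The two lines of \eqref{twoterms} thus become $2\tr(\Lambda\mathcal T)$ and
\begin{equation}
 2\tr\Big(\Lambda\big(\mathcal T+2Q_{++}'+2(d-1)\vartheta\,Q_{++}+2N_+\cdot P\big)\Big)\,,
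\end{equation}
where
\begin{equation}\label{Tgen}
 \mathcal T=2[\Omega_+,Q_{+-}]+2[\Omega_-,Q_{++}]-2N_-Q_{++}-2N_+\tilde Q_{+-}\,.
\end{equation}
For $w=\chi=0$, substituting \eqref{Npm} and taking the symmetric part gives \eqref{hor}. If $\nabla_qP^{mnpq}=0$, only the first line of \eqref{twoterms} is present, which gives \eqref{horL}.

It remains to justify setting $w=\chi=0$. The only curvature components of positive boost weight are those of $\ma_+$. Every term of $Q_{++}$ must therefore contain a factor of $\ma_+$. On the unperturbed brane $\ma_+=\cO(A^2)$.

The function $\chi$ enters linearly. By \eqref{Npm} and \eqref{ap} it changes $\ma_+$ by $-\frac14A^2(\chi''+2\vartheta\chi')$, so it changes $Q_{++}$ only by $\cO(A^2)$. It does not change $N_+(r_h)$. Its other appearances multiply $N_+$, $\Omega_\pm$ or $Q_{++}$, which vanish at the horizon at zeroth order. Hence $\chi$ does not contribute to $J(r_h)$.

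The parameter $w$ is needed only for the coefficient $t_5$ of $bw$, which can be computed at $S=0$. In that case $N_+(r_h)=0$, all the matrices in \eqref{Tgen} commute with $\epsilon$, and \eqref{ap} gives $\ma_+=\cO(A^2)$. Thus $J(r_h)=0$ when $S=0$, and $t_5=0$.

\section{Taylor coefficients of Weyl invariants}\label{A:f}

Let $\hat C$ be the operator $\frac12C_{mn}{}^{pq}$ on two-forms, so that $C^2=4\tr\hat C^2$ and $C^3=8\tr\hat C^3$. For \eqref{Weyl} at $\xi=1$ it has two blocks. On two-forms with one null and one spatial index it is
\begin{equation}
 \begin{pmatrix}p_0+\frac{d-3}2\mx+\mz&\ma_+\\[2pt] \ma_-&p_0+\frac{d-3}2\mx-\mz\end{pmatrix},\qquad p_0=-\frac{d-2}{2}\,.
\end{equation}
On the remaining two-forms, in a basis where $\mx$ is diagonal, its diagonal entries are $k_0=\frac12(d-1)(d-2)$ and $1-\mx_{II}-\mx_{JJ}$ for $I<J$. The entries that mix the first of these with the others are $\pm2\mz_{IJ}$. Expanding $F=\tr\Phi(\hat C)$ for a polynomial $\Phi$ and comparing with \eqref{Taylor}, we find
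\begin{equation}\label{ftr}
\begin{gathered}
 f_1=\frac{\Phi''(p_0)}8\,,\qquad f_2=\frac{(d-3)\Phi''(p_0)+2\Phi''(1)}{8(d-1)}\,,\qquad f_3=\frac{\Phi''(p_0)}{24}+\frac{\Phi'(k_0)-\Phi'(1)}{12(k_0-1)}\,,\\
 f_4=\frac{(d-3)\Phi'''(p_0)}{16}\,,\qquad f_5=\frac{\Phi'''(p_0)}{16}\,.
\end{gathered}
\end{equation}
For $C^3$ this gives
\begin{equation}\label{fC3}
 (f_1,\ldots,f_5)=\Big(-3(d-2),\;-\frac{3(d^2-5d+2)}{d-1},\;(d-2)^2+2,\;3(d-3),\;3\Big)\,.
\end{equation}
In $d=4$ the black brane has $C^2=72\xi^2$, which gives the entries for $(C^2)^2$ in the table.

The type IIB invariant, which we use only as a check, is
\begin{equation}\label{Wdef}
 W=\Big(C^{mnpq}C_{rnps}+\tfrac12C^{mqnp}C_{rsnp}\Big)C_m{}^{klr}C^s{}_{klq}\,.
\end{equation}
The $f_i$ are algebraic, so we may use a Euclidean orthonormal frame with $e_\pm=(e_4\pm ie_5)/\sqrt2$. With $U_{mq,rs}=C_{mnpq}C_{rnps}$, the cyclic identity gives $W=(2U_{mq,rs}-U_{mq,sr})\,U_{mr,sq}$.

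\paragraph{The coefficients $f_1$, $f_2$ and $f_4$.} These are determined by diagonal tensors, $C_{mnmn}=k_{mn}$, which include all diagonal $\mx$ and $\ma_+=\ma_-$. Denoting the matrix square of $k$ by $k^2$,
\begin{equation}
 W=2\sum_{m\ne n}(k_{mn})^2(k^2)_{mn}+\sum_m\big((k^2)_{mm}\big)^2-\sum_{m\neq n}(k_{mn})^4\,.
\end{equation}
Diagonal Weyl tensors form the irreducible representation $[3,2]$ of the permutation group $S_5$. A character count shows that it has two quartic invariants, $\tr\hat C^4$ and $(\tr\hat C^2)^2$. The values of $\big(W,\tr\hat C^4,(\tr\hat C^2)^2\big)$ are $(180,90,324)$ for the black brane, and $(8,4,16)$ for $k_{12}=k_{34}=-k_{13}=-k_{24}=1$. Hence $W=2\tr\hat C^4$ on diagonal tensors, and \eqref{ftr} gives $f_1=f_2=3$ and $f_4=-3$.

\paragraph{The coefficient $f_3$.} Take $\mz=z\epsilon$, so that $C_{4512}=\zeta=2iz$. Let $\alpha,\beta\in\{4,5\}$ and $I,J\in\{1,2\}$. The components of $U$ that depend on $\zeta$ are
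\begin{equation}
\begin{aligned}
 U_{\alpha\beta,\alpha'\beta'}&=9\delta_{\alpha\alpha'}\delta_{\beta\beta'}+3\delta_{\alpha\beta}\delta_{\alpha'\beta'}+\tfrac12\zeta^2\epsilon_{\alpha\beta}\epsilon_{\alpha'\beta'}\,,\\
 U_{IJ,KL}&=\delta_{IK}\delta_{JL}+3\delta_{IJ}\delta_{KL}+\tfrac12\zeta^2\epsilon_{IJ}\epsilon_{KL}\,,\\
 U_{\alpha\beta,IJ}&=-5\,\delta_{\alpha\beta}\delta_{IJ}+2\zeta\,\epsilon_{\alpha\beta}\epsilon_{IJ}\,,\\
 U_{\alpha I,\beta J}&=\big(1+\tfrac54\zeta^2\big)\delta_{\alpha\beta}\delta_{IJ}+\zeta\,\epsilon_{\alpha\beta}\epsilon_{IJ}\,,\\
 U_{\alpha I,J\beta}&=\zeta^2\delta_{\alpha\beta}\delta_{IJ}+2\zeta\,\epsilon_{\alpha\beta}\epsilon_{IJ}\,,
\end{aligned}
\end{equation}
and those related to them by symmetry. At order $\zeta^2$, the first two lines contribute $-28\zeta^2$ to $W$ and the others contribute $-32\zeta^2$. Since $24f_3\tr\mz^2=12f_3\zeta^2$, we get $f_3=-5$.

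\paragraph{The coefficient $f_5$.} Take $\mz$ and $\ma_\pm$ in the $12$ plane. They perturb only the four-dimensional Weyl tensor in the directions $1245$. Its self-dual and anti-self-dual parts are $3\times3$ matrices $\mathsf W_\pm$ with background value $\operatorname{diag}(2,-1,-1)$, and
\begin{equation}
 \tr\mathsf W_\pm^2=\tfrac32(2\pm\zeta)^2+\tau_\pm\,,
\end{equation}
where $\tau_\pm$ is bilinear in $\ma_+$ and $\ma_-$. The rest of the background is $C_{m3n3}$, which has spin $(1,1)$ under $SO(4)$. The first three symmetric powers of spin two contain no spin one, so $W$ has no term cubic in $\mathsf W_\pm$ and linear in $C_{m3n3}$. The terms cubic in the perturbation therefore come from the purely four-dimensional part of $W$.

That part is a combination of $(\tr\mathsf W_+^2)^2+(\tr\mathsf W_-^2)^2$ and $\tr\mathsf W_+^2\tr\mathsf W_-^2$. Repeating the preceding contraction for the self-dual tensor with $C_{4545}=C_{1212}=C_{4512}=2$ gives zero. Together with the diagonal value found above, this fixes the four-dimensional part to be $2\tr\mathsf W_+^2\tr\mathsf W_-^2$. It contains the term $-12\zeta(\tau_+-\tau_-)$. The corresponding term of $\tr\hat C^3$ is $-\frac32\zeta(\tau_+-\tau_-)$. Thus $W$ has the same $f_5$ as $8\tr\hat C^3=C^3$, namely $f_5=3$.

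\begin{thebibliography}{99}

\bibitem{BRSSS} R.~Baier, P.~Romatschke, D.~T.~Son, A.~O.~Starinets and M.~A.~Stephanov, \emph{Relativistic viscous hydrodynamics, conformal invariance, and holography}, arXiv:0712.2451.

\bibitem{KSS} P.~Kovtun, D.~T.~Son and A.~O.~Starinets, \emph{Viscosity in strongly interacting quantum field theories from black hole physics}, arXiv:hep-th/0405231.

\bibitem{Erdmenger} J.~Erdmenger, M.~Haack, M.~Kaminski and A.~Yarom, \emph{Fluid dynamics of R-charged black holes}, arXiv:0809.2488.

\bibitem{HY} M.~Haack and A.~Yarom, \emph{Universality of second order transport coefficients from the gauge-string duality}, arXiv:0811.1794.

\bibitem{Shaverin} E.~Shaverin, \emph{A breakdown of a universal hydrodynamic relation in Gauss-Bonnet gravity}, arXiv:1509.05418.

\bibitem{GS1} S.~Grozdanov and A.~O.~Starinets, \emph{On the universal identity in second order hydrodynamics}, JHEP 03 (2015) 007, arXiv:1412.5685.

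\bibitem{GS2} S.~Grozdanov and A.~O.~Starinets, \emph{Second-order transport, quasinormal modes and zero-viscosity limit in the Gauss-Bonnet holographic fluid}, JHEP 03 (2017) 166, arXiv:1611.07053.

\bibitem{KP} P.~Kleinert and J.~Probst, \emph{Second-order hydrodynamics and universality in non-conformal holographic fluids}, arXiv:1610.01081.

\bibitem{KatsPetrov} Y.~Kats and P.~Petrov, \emph{Effect of curvature squared corrections in AdS on the viscosity of the dual gauge theory}, arXiv:0712.0743.

\bibitem{Brigante} M.~Brigante, H.~Liu, R.~C.~Myers, S.~Shenker and S.~Yaida, \emph{Viscosity bound violation in higher derivative gravity}, arXiv:0712.0805.

\bibitem{SY} E.~Shaverin and A.~Yarom, \emph{Universality of second order transport in Gauss-Bonnet gravity}, arXiv:1211.1979.

\bibitem{BBR} J.~Bhattacharya, S.~Bhattacharyya and M.~Rangamani, \emph{Non-dissipative hydrodynamics: effective actions versus entropy current}, arXiv:1211.1020.

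\bibitem{HLR} F.~M.~Haehl, R.~Loganayagam and M.~Rangamani, \emph{Adiabatic hydrodynamics: the eightfold way to dissipation}, arXiv:1502.00636.

\bibitem{IL} N.~Iqbal and H.~Liu, \emph{Universality of the hydrodynamic limit in AdS/CFT and the membrane paradigm}, arXiv:0809.3808.

\bibitem{BCE} A.~Buchel, S.~Cremonini and L.~Early, \emph{Holographic transport beyond the supergravity approximation}, arXiv:2312.05377.

\bibitem{Fan} Z.-Y.~Fan, \emph{Note on Noether charge and holographic transports}, arXiv:1801.07870.

\bibitem{Wheeler} J.~T.~Wheeler, \emph{Symmetric solutions to the maximally Gauss-Bonnet extended Einstein equations}, Nucl.\ Phys.\ B 273 (1986) 732.

\bibitem{Cai} R.-G.~Cai, \emph{A note on thermodynamics of black holes in Lovelock gravity}, arXiv:hep-th/0311240.

\bibitem{TS} T.~Takahashi and J.~Soda, \emph{Stability of Lovelock black holes under tensor perturbations}, arXiv:0902.2921; \emph{Master equations for gravitational perturbations of static Lovelock black holes in higher dimensions}, Prog.\ Theor.\ Phys.\ 124 (2010) 911.

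\bibitem{IW} V.~Iyer and R.~M.~Wald, \emph{Some properties of Noether charge and a proposal for dynamical black hole entropy}, arXiv:gr-qc/9403028.

\bibitem{Myers} R.~C.~Myers, \emph{Higher-derivative gravity, surface terms, and string theory}, Phys.\ Rev.\ D 36 (1987) 392.

\bibitem{BK} V.~Balasubramanian and P.~Kraus, \emph{A stress tensor for anti-de Sitter gravity}, arXiv:hep-th/9902121.

\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, \emph{Nonlinear fluid dynamics from gravity}, arXiv:0712.2456.

\bibitem{BLMMS} S.~Bhattacharyya, R.~Loganayagam, I.~Mandal, S.~Minwalla and A.~Sharma, \emph{Conformal nonlinear fluid dynamics from gravity in arbitrary dimensions}, arXiv:0809.4272.

\bibitem{Shu} F.-W.~Shu, \emph{The quantum viscosity bound in Lovelock gravity}, arXiv:0910.0607.

\end{thebibliography}

\end{document}
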